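\documentclass[epj]{svjour}
\usepackage{amsmath}
\begin{document}
\title{Wulff shapes and the critical Binder cumulant of subblocks in two--dimensional Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The critical Binder cumulant of a large subblock of an infinite system is
studied analytically for nearest--neighbour Ising ferromagnets on square
and triangular lattices with arbitrary anisotropy. For subblocks of Wulff
shape, its lattice independent value is expressed by an exact series.
The Wulff shape is proved to be the unique maximizer of the cumulant among
all ellipses, with an explicit gap. For subblocks of arbitrary shape, the
square and the triangular lattice are proved to give different cumulants,
except for at most finitely many aspect ratios. Up to these exceptions,
this confirms a conjecture of Selke.
}
\maketitle

\section{Introduction}

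The Binder cumulant $U$ \cite{Binder} is a standard tool for locating and
classifying continuous phase transitions. Its limit at criticality, $U^*$,
is $0.61069...$ for the isotropic two--dimensional Ising model on a
periodic square \cite{KB,DSZ,SS}. That number changes with the boundary
conditions, the shape of the system and the anisotropy of the
couplings \cite{KB,Chen,SeSh,Kastening}.

Selke \cite{Selke} proposed two ways of removing these dependences. The
first is to measure the magnetization in a subblock of a much larger
system, which serves as a `heat bath'. His simulations gave
$U^*=0.560\pm0.002$ for square subblocks. The second is to use the critical
Wulff shape. With free boundary conditions, circles gave $0.406\pm0.001$
on both the square and the triangular lattice, see also \cite{Selke07}. He
suggested combining the two prescriptions, but did not compute the
resulting number. He also conjectured that, apart from special shapes, the
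heat bath cumulant still distinguishes the two lattices. His data did not
resolve the difference.

Since then, the convergence of the critical spin correlations to those of
conformal field theory has been proved \cite{CHI,CIM,Mahfouf}, and the
scaling limit of the magnetization has been constructed \cite{CGN}. The
lattice independence of $U^*$ for Wulff subblocks follows directly from
this work, and we do not claim it as new. However, $U^*$ is obtained only
as a multiple integral, and it does not follow that different shapes
or lattices give different values. Such integrals have been evaluated for
strips \cite{BD}, tori \cite{DSZ,SS}, the sphere \cite{DB} and periodic
chains \cite{LF}. The closest result for heat bath boundary conditions is
that of Yang et al.\ \cite{Yang}, who found $U^*=0.5043026...$ for a line
segment. We know of no comparable evaluation, or comparison theorem, for
two--dimensional subblocks.

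Here we determine the cumulant $U^*_W$ of Wulff subblocks, characterize
the Wulff shape by a maximum principle, and prove the dependence on the
lattice. Section 2 collects the known input and two elementary
inequalities. Section 3 contains the results, arranged according to the
shape of the subblock. Section 4 summarizes them and states what remains
open. No simulations are used.

\section{Model and method}

The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{x,y}S_{x,y}\,(J_1S_{x+1,y}+J_2S_{x,y+1}+J_3S_{x+1,y+1}),
\end{equation}
with $S_{x,y}=\pm1$, $J_1,J_2>0$ and $J_3\ge0$. By the square lattice we
mean $J_1=J_2$, $J_3=0$, and by the triangular lattice $J_1=J_2=J_3$. With
$s_i=\sinh(2J_i/k_BT)$, the model is critical when
$s_1s_2+s_2s_3+s_3s_1=1$ \cite{Hout}, which is assumed throughout. The form
\begin{equation}
q(x,y)=s_2x^2+s_1y^2+s_3(x-y)^2
\end{equation}
then has determinant one. Its level curves are the limits, at $T_c$, of the
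exact equilibrium shapes \cite{Zia}, and we call them Wulff ellipses.

We use a complex coordinate $z$, linear in $x$ and $y$, with
$|z|^2=q(x,y)$. In the $z$--plane Wulff ellipses are circles. The
angle opposite to a bond $J_i$ in an elementary triangle has cotangent
$s_i$, so the model is a critical Z--invariant model on an isoradial graph.

Let $A$ be a bounded region of positive area whose boundary has area zero.
The subblock consists of the sites in the dilated region $LA$, and $M$ is
its magnetization. We define
\begin{equation}
U^*(A)=\lim_{L\to\infty}
\Big(1-\frac{\langle M^4\rangle}{3\langle M^2\rangle^2}\Big).
\end{equation}
Averages are taken in the unique infinite--volume state at $T_c$. This is
the heat bath boundary condition of \cite{Selke}.

For four points put $z_{ij}=z_i-z_j$ and
\[
a=|z_{12}z_{34}|,\quad b=|z_{13}z_{24}|,\quad c=|z_{14}z_{23}|,
\]
and let $p=(a+b+c)/2$. Ptolemy's inequality says that $a,b,c\le p$.
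Multiply each spin by a suitable constant times $L^{1/8}$. The two-- and
four--spin correlations at distinct points $Lz_i$ then converge to
$|z_{12}|^{-1/4}$ and to the known four--point function \cite{BPZ,DSZ}
\begin{equation}
G=p^{1/2}(abc)^{-1/4}.
\label{G}
\end{equation}

For two spins this is Theorem 1.1 of \cite{CIM}. For four spins, Theorem
1.3 of \cite{CIM} gives convergence in a disc of radius $RL$ with fixed
boundary spins, to the function of \cite{CHI}, which tends to $G$ as
$R\to\infty$. By Griffiths' inequality the correlation in the disc bounds
the infinite--volume one from above. When multiplied by the probability
that an open Fortuin--Kasteleyn circuit in the disc surrounds the four
points, it bounds it from below. That probability tends to one as
$R\to\infty$, uniformly in $L$ \cite{DLM}.

By Lebowitz' inequality \cite{Leb}, the four--spin correlation is at most
the sum of the three products of pair correlations. This provides an
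integrable majorant, so that
\begin{equation}
U^*=1-\frac{m_4}{3m_2^2}=\frac{\overline V}{3m_2^2},\qquad
m_2=\overline{|z_{12}|^{-1/4}},\quad m_4=\overline G .
\label{U}
\end{equation}
The bar denotes the mean over independent, uniformly distributed points of
$A$, and $V=a^{-1/4}+b^{-1/4}+c^{-1/4}-G$. Thus $U^*$ depends only on the
shape of $A$ in the $z$--plane, up to similarity.

We need two properties of $V$. The first is
\begin{equation}
1.957\,p^{-1/4}\le V\le 2\,p^{-1/4}.
\label{V}
\end{equation}
To prove it, we may take $p=1$ by homogeneity. Put $\alpha=a^{-1/4}-1\ge0$
and $a'=1-a$, and define $\beta,\gamma,b',c'$ likewise. Then
$a'+b'+c'=1$ and
\[
2-V=\alpha\beta+\beta\gamma+\gamma\alpha+\alpha\beta\gamma .
\]
Setting $a=e^{-8v}$ in $\sinh4v\ge4\sinh v$ gives
$\alpha\le a'/(4a^{5/8})$. Since $abc=(b'+c')(c'+a')(a'+b')$, we have
$abc\ge8a'b'c'$ and $\sum a'b'/(ab)\le1$, where the sum runs over the
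three pairs. Also $\sum a'b'\le1/3$ and $a'b'c'\le1/27$. With H\"older's
inequality,
\begin{align*}
\sum\alpha\beta&\le\frac1{16}\sum(a'b')^{3/8}
\Big(\frac{a'b'}{ab}\Big)^{5/8}\le\frac{3^{-3/8}}{16}<0.0415,\\
\alpha\beta\gamma&\le 27^{-3/8}\,8^{-5/8}/64<0.0013,
\end{align*}
which proves (\ref{V}).

The second property is
\begin{equation}
|a\,\partial_aV|\le\tfrac14\,a^{-1/4}\,\frac ap .
\label{dV}
\end{equation}
Indeed, $a\,\partial_aV=-\frac14a^{-1/4}(1-\tau)$ with
$\tau=(1-a/p)(p^2/bc)^{1/4}$. The identity $bc-p(p-a)=(p-b)(p-c)$ shows
that $p(p-a)\le bc\le p^2$. Hence $1-a/p\le\tau\le1$.

\section{Results}

\subsection{Wulff subblocks}

For every critical model (1), the cumulant of a Wulff subblock is
\begin{equation}
U^*_W=1-\frac{15\,\Gamma(15/8)^4}{8\,\Gamma(7/4)^2}
\sum_{l=0,\frac12,1,\dots}Z_l,
\label{UW}
\end{equation}
where
\begin{equation}
Z_l=\sum_{k,m=0}^\infty\frac{C_{klm}^2}{(k+1)(l+\frac{15}8)(m+\frac{23}8)} .
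\label{Z}
\end{equation}
The $C_{klm}$ are the rational numbers generated by
\begin{align}
\sum C_{klm}\,\xi_1^k\xi_2^l\xi_3^m
&=\frac{(1+u)^{3/8}}{[(1-u)(1-\xi_1)(1-\xi_3)]^{1/8}},\label{C}\\
u^2&=\frac{\xi_2(1-\xi_1)(1-\xi_3)}{(1-\xi_1\xi_2)(1-\xi_2\xi_3)} .\nonumber
\end{align}

The derivation uses radial ordering, as is customary in conformal
perturbation theory. With $\eta=z_{12}z_{34}/(z_{13}z_{24})$, one has
$G=|F_+|^2+|F_-|^2$, where
\begin{equation}
F_\pm=[z_{12}z_{34}(1-\eta)]^{-1/8}
\Big(\frac{1\pm\sqrt{1-\eta}}2\Big)^{1/2}
\label{F}
\end{equation}
are the two conformal blocks \cite{BPZ}. The identity holds for any choice
of branches, as one sees by squaring it.

Take four points in the unit disc, ordered so that $|z_1|<\dots<|z_4|$.
Put $\xi_i=z_i/z_{i+1}$ and $X_i=|\xi_i|^2$ for $i=1,2,3$, and
$X_4=|z_4|^2$. Then $\eta=u^2$, and
\[
1-\eta=\frac{(1-\xi_2)(1-\xi_1\xi_2\xi_3)}{(1-\xi_1\xi_2)(1-\xi_2\xi_3)}
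\]
has no zeros or poles for $|\xi_i|<1$. The series (\ref{C}) therefore
converges there. It equals $(z_2z_4)^{1/8}(F_++F_-)$, with the integer $l$
belonging to $F_+$ and the half--integer $l$ to $F_-$.

The phases of the $\xi_i$ are independent and uniform. The $X_i$ have the
density $24X_2X_3^2X_4^3$ on the unit cube, and
$|z_2z_4|^{-1/4}=(X_2X_3X_4^2)^{-1/8}$. Parseval's identity now gives
\begin{equation}
m_4=\frac{32}5\sum_lZ_l .
\end{equation}
The same calculation for two points gives
\[
m_2=\frac{16}{15}\,{}_2F_1(\tfrac18,\tfrac18;2;1)
=\frac{16\,\Gamma(7/4)}{15\,\Gamma(15/8)^2}=1.07840...
\]
This proves (\ref{UW}). The prefactor of the sum is $1.8344...$

\begin{table}
\caption{The coefficient $h_lf_l(\xi_1)f_l(\xi_3)$ of $\xi_2^l$ in
(\ref{C}), and the rounded values of $Z_l$.}
\label{tab1}
\begin{tabular}{llll}
\hline
$l$ & $h_l$ & $f_l(\xi)$ & $Z_l$\\
\hline
0 & 1 & $(1-\xi)^{-1/8}$ & 0.19089\\
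1/2 & 1/2 & $(1-\xi)^{3/8}$ & 0.04399\\
1 & 0 & -- & 0\\
3/2 & 1/8 & $(1+\xi)(1-\xi)^{3/8}$ & 0.00302\\
2 & 1/64 & $(1-\xi)^{15/8}$ & 0.00026\\
5/2 & 9/128 & $(1+\frac23\xi+\xi^2)(1-\xi)^{3/8}$ & 0.00072\\
3 & 1/64 & $(1+\xi)(1-\xi)^{15/8}$ & 0.00009\\
7/2 & 25/512 & $(1+\frac35\xi+\frac35\xi^2+\xi^3)(1-\xi)^{3/8}$ & 0.00027\\
\hline
\end{tabular}
\end{table}

For $l\le7/2$ the coefficient of $\xi_2^l$ factorizes as shown in
Tab.~\ref{tab1}, where $\sum h_lu^{2l}=(1+u)^{3/8}(1-u)^{-1/8}$. All terms
of (\ref{Z}) are nonnegative, so every truncation bounds $U^*_W$ from
above. The table gives $\sum Z_l>0.239$.

For a lower bound, recall that the mean distance of two points in the unit
disc is $128/(45\pi)$. Hence $\overline p=\frac32(128/45\pi)^2=1.22966...$
By (\ref{U}), (\ref{V}) and Jensen's inequality,
$U^*_W\ge1.957\,\overline p^{\,-1/4}/(3m_2^2)$. Altogether,
\begin{equation}
0.532<U^*_W<0.562,\qquad \sum_lZ_l<0.2552 .
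\label{bounds}
\end{equation}

The tabulated terms alone give $0.5611$. Extrapolating the remaining ones
with the decay $l^{-11/4}$ suggested by the singularity at $\xi_2=1$ leads
to $U^*_W\approx0.560$. This last figure is an estimate, and it is not
used below.

\subsection{Elliptic subblocks}

Let $A$ be any ellipse. Write its axis ratio in the $z$--plane as
$(1+t)/(1-t)$, with $0\le t<1$, so that $t=0$ precisely for Wulff
ellipses. We shall prove that
\begin{equation}
\frac{1-U^*(A)}{1-U^*_W}\ \ge\ \frac{1+t^2/15}{g(t^2)^2},\qquad
g(v)={}_2F_1(\tfrac18,\tfrac18;1;v).
\label{main}
\end{equation}
The function $g^2$ is convex, with $g(0)=1$ and
\[
g(1)^2=\Gamma(3/4)^2/\Gamma(7/8)^4=1.0651...<16/15 .
\]
The right hand side of (\ref{main}) thus exceeds one for all $t>0$.
{\it For every critical model (1), the Wulff shape is therefore the unique
maximizer of $U^*$ among all ellipses.}

Up to a similarity, $A$ is the image of the unit disc under the map
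$z\mapsto z+\mu\bar z$ with $|\mu|=t$, which carries uniform points to
uniform points. It multiplies $|z_{12}|$ by $|1+\mu\bar z_{12}/z_{12}|$.
In the disc, the direction of $z_{12}$ is uniform and independent of its
length. Hence
\begin{equation}
m_2(t)=m_2(0)\,g(t^2).
\end{equation}

For the fourth moment, observe that the points $z_i+\mu\bar z_i$ depend
holomorphically on $\mu$ and stay distinct for $|\mu|<1$. For each
configuration, the blocks (\ref{F}) are thus power series
$F_\pm=\sum_nF_{\pm,n}\,\mu^n$, convergent for $|\mu|<1$. By the
rotational symmetry of the disc, $m_4$ does not depend on the phase of
$\mu$. Averaging over that phase gives
\begin{equation}
m_4(t)=\sum_{n\ge0}D_nt^{2n},\qquad
D_n=\sum_\pm\overline{|F_{\pm,n}|^2}\ \ge0 .
\label{Dn}
\end{equation}
So (\ref{main}) follows, for all $t$ at once, from the single inequality
$D_1\ge D_0/15$, which concerns only the disc.

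We have $F_{\pm,1}=\sum_i(\bar z_i/z_i)\,z_i\partial_iF_\pm$. In the
ordered region, the operators $z_i\partial_i$, $i=1,\dots,4$, multiply the
term $(k,l,m)$ of $F_\pm$ by
\[
k,\qquad l-k-\tfrac18,\qquad m-l,\qquad -m-\tfrac18,
\]
respectively. After the common phase $\bar z_4/z_4$ is removed, the factor
$\bar z_i/z_i$ lowers by two the Fourier indices of $\xi_i,\dots,\xi_3$.
Parseval's identity yields
\begin{align}
D_1&=\frac{32}5\sum_{k,l,m\ge-2}I_{klm},\nonumber\\
I_{klm}&=\int_{[0,1]^3}X_1^kX_2^{l+7/8}X_3^{m+15/8}\,B_{klm}^2\,d^3X,
\label{I}
\end{align}
where
\begin{align*}
B_{klm}={}&-(m+\tfrac18)\,C_{k,l,m}+(m+2-l)\,C_{k,l,m+2}\,X_3\\
&+(l+\tfrac{15}8-k)\,C_{k,l+2,m+2}\,X_2X_3\\
&+(k+2)\,C_{k+2,l+2,m+2}\,X_1X_2X_3 .
\end{align*}
Coefficients with a negative index are zero. Every $I_{klm}$ is
nonnegative, so any selection of them gives a lower bound.

The terms with $l=-2$ and $l=-3/2$ can be summed completely. They arise
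from $\bar z_1\partial_1+\bar z_2\partial_2$ acting on the orders $l=0$
and $l=1/2$ of $F_\pm$. These orders depend on $z_1,z_2$ only through
$z_{12}^{-1/8}$ and $z_{12}^{3/8}$. The operator multiplies them by $-1/8$
and $3/8$, times a phase. Their contribution to $\sum I_{klm}$ is therefore
\[
(Z_0+9Z_{1/2})/64>0.00915 .
\]

\begin{table}
\caption{The integrals $10^5I_{klm}$ of (\ref{I}), rounded down.}
\label{tab2}
\begin{tabular}{rr|rrrrr}
\hline
$l$ & $k$ & $m=-2$ & $-1$ & $0$ & $1$ & $2$\\
\hline
$-1/2$ & $-1$ & 31 & 9 & 4 & 0 & 0\\
$-1/2$ & 0 & 138 & 40 & 19 & 2 & 0\\
0 & 0 & 16 & 80 & 20 & 14 & 9\\
1/2 & 0 & 186 & 29 & 57 & 93 & 15\\
1/2 & 1 & 31 & 3 & 8 & 10 & 1\\
\hline
\end{tabular}
\end{table}

Further terms are listed in Tab.~\ref{tab2}. Each is an elementary
integral of powers, with coefficients taken from Tab.~\ref{tab1}. For
example,
\[
B_{0,\frac12,-2}=X_3\Big[-\frac14+\frac9{128}X_2
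\Big(\frac{19}8+\frac{81}{64}X_1\Big)\Big]
\]
gives $I_{0,\frac12,-2}=0.00186...$ The entries of Tab.~\ref{tab2} add up
to $815$. With (\ref{bounds}) we obtain
\[
\frac{D_1}{D_0}>\frac{0.00915+0.00815}{0.2552}>\frac1{15},
\]
which completes the proof of (\ref{main}).

As an application, take the subblock $x^2+y^2\le L^2$ on both lattices. On
the square lattice it is the Wulff shape. On the triangular lattice
$q\propto x^2-xy+y^2$, so the axis ratio is $\sqrt3$ and $t=2-\sqrt3$. The
right hand side of (\ref{main}) is then $1.00248...$ Since
$1-U^*_W>0.438$,
\begin{equation}
U^*_{\rm square}-U^*_{\rm tri}>0.001 .
\label{gap}
\end{equation}
For the subblock $x^2-xy+y^2\le L^2$ the same inequality holds with the
lattices interchanged. The heat bath thus leaves a dependence on the
lattice, which affects the third digit, as suspected in \cite{Selke}.

The argument also shows that $U^*$ decreases strictly with the axis ratio,
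at least up to the ratio 10. Put $v=t^2$ and $m_4=D_0(1+N(v))$. Then
$vN'\ge N\ge v/15$, so that $d\ln m_4/dv\ge1/(15+v)>1/16$. On the other
hand,
\[
64g'(v)=1+0.6328...v+0.4762...v^2+0.3875...v^3+\dots
\]
has decreasing coefficients, and is therefore below 2 for $v\le(9/11)^2$.
In that range $d\ln m_2^2/dv\le2g'<1/16$.

\subsection{Subblocks of arbitrary shape}

Now let $A$ be any admissible region in the lattice coordinates. We vary
its aspect ratio by putting $A_r=\{(x,ry):(x,y)\in A\}$. For the unit
square these are the $L\times rL$ subblocks of \cite{Selke}. Let
$q_1=q(1,0)=s_2+s_3$. We shall show that, for $r\to0$,
\begin{equation}
U^*(A_r)=U_0\Big[1+K\,(r/q_1)^{3/4}+o(r^{3/4})\Big],
\label{thin}
\end{equation}
where $U_0$ and $K$ are positive and do not depend on the couplings.

The constant $U_0$ is (\ref{U}) with $|z_{ij}|$ replaced by $|x_{ij}|$. It
is positive by (\ref{V}). To specify $K$, let $P(x,y)$ be the probability
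density of the difference of two uniform points of $A$. It is continuous,
has compact support, and $P(0,0)>0$. Then
\begin{equation}
K=2\kappa\,\frac{\int P(0,y)\,|y|^{3/4}dy}{\overline{|x_{12}|^{-1/4}}},
\qquad
\kappa=\frac{8\sqrt\pi\,\Gamma(5/8)}{3\,\Gamma(1/8)}\approx0.900 .
\label{K}
\end{equation}

Dropping an irrelevant overall factor, the squared distance in $A_r$ that
belongs to a difference vector $(x,y)$ in $A$ is
\[
|z|^2=(x-\sigma ry)^2+(ry/q_1)^2,\qquad \sigma=s_3/q_1 .
\]
The substitution $x=rw$ turns $r^{-3/4}[m_2(r)-m_2(0)]$ into
\[
\int P(rw,y)\Big\{\Big[(w-\sigma y)^2+\frac{y^2}{q_1^2}\Big]^{-1/8}
-|w|^{-1/4}\Big\}dw\,dy .
\]
For bounded $y$, the modulus of the curly bracket is at most a constant
times $\min(|w|^{-1/4},|w|^{-5/4})$. We may therefore let $r\to0$ under
the integral. The shift $\sigma y$ does not affect the integral of the
bracket over $w$, which is
\[
\sqrt\pi\,\frac{\Gamma(-3/8)}{\Gamma(1/8)}\,|y/q_1|^{3/4}
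=-\kappa\,|y/q_1|^{3/4}.
\]
The denominator $m_2^2$ in (\ref{U}) thus produces exactly the correction
stated in (\ref{thin}).

It remains to show that the numerator $\overline V$ has no term of this
order. Below, $\Lambda$ denotes constants independent of $r\le1$ and of
the points. Since $|z|$ is comparable to $\max(|x|,r|y|)$,
\[
\big|r\,\partial_r\ln|z_{12}|\big|\le\Lambda\min(1,r/|x_{12}|).
\]
Moreover $a^{-1/4}\le\Lambda|x_{12}x_{34}|^{-1/4}$ and
\[
\frac ap\le\Big(\frac ab\Big)^{1/8}
\le\Lambda\,\frac{(|x_{12}|+r)^{1/8}}{|x_{13}x_{24}|^{1/8}} .
\]
We insert these bounds into (\ref{dV}). The $x_i$ have bounded densities,
and the integral of $|x_{34}|^{-1/4}|x_{13}x_{24}|^{-1/8}$ over $x_3$ and
$x_4$ is bounded. The six pairs contribute alike, so that
\[
\overline{|r\,\partial_rV|}\le\Lambda\int_0^\infty
\min\Big(1,\frac rx\Big)\frac{(x+r)^{1/8}}{x^{1/4}}\,dx=O(r^{7/8}).
\]
Hence $\overline V(r)=\overline V(0)+O(r^{7/8})$, and (\ref{thin}) is
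proved. Interchanging $x$ and $y$ gives the corresponding expansion for
$r\to\infty$, with $1/r$ in place of $r$ and $q_2=q(0,1)$ in place of
$q_1$.

Next, $U^*(A_r)$ is real analytic for $0<r<\infty$. Indeed, for complex
$r$ near $r_0>0$,
\[
q(x,ry)=q(x,r_0y)\,[1+O(|r-r_0|)]
\]
uniformly in $(x,y)$. So $a$, $b$, $c$ and $p$ continue analytically, each
changing by a factor uniformly close to one. The integrands in (\ref{U})
are then analytic in $r$ and dominated by a multiple of their values
at $r_0$.

Finally, the pair $(q_1,q_2)$ determines the critical model, because
$s_3^2=q_1q_2-1$. Two different models therefore differ in $q_1$ or in
$q_2$. By (\ref{thin}), the difference of their cumulants is an analytic
function of $r$ which does not vanish identically. {\it For every shape
$A$, any two different critical models (1) have different cumulants
$U^*(A_r)$, except at isolated aspect ratios $r$.} Exceptions can occur,
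for instance at $r=1$ when $A$ is a square and the models differ by the
exchange of $J_1$ and $J_2$.

If the models differ in both $q_1$ and $q_2$, the exceptions cannot
accumulate at $0$ or $\infty$, and so their number is finite. This applies
to the square lattice, $q_1=q_2=1$, and the triangular lattice,
$q_1=q_2=2/\sqrt3$. {\it These two lattices have different heat bath
cumulants for every shape and all but finitely many aspect ratios.}

For $L\times rL$ subblocks, the numerator and denominator in (\ref{K}) are
$32/77$ and $32/21$, so $K=6\kappa/11\approx0.491$. Here $U_0$ is the
value for a segment \cite{Yang}. As $r\to0$,
\begin{align}
U^*_{\rm square}-U^*_{\rm tri}
&\sim U_0K\big[1-(\sqrt3/2)^{3/4}\big]\,r^{3/4}\nonumber\\
&\approx0.0253\,r^{3/4}.
\end{align}

\section{Summary}

We have analysed the critical Binder cumulant with heat bath boundary
conditions for all ferromagnetic nearest--neighbour couplings on square
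and triangular lattices. The findings are collected in Tab.~\ref{tab3}.

\begin{table}
\caption{Results for heat bath boundary conditions. `Any' refers to all
critical models (1), and $\Delta U^*=U^*_{\rm square}-U^*_{\rm tri}$.}
\label{tab3}
\begin{tabular}{lll}
\hline
subblock & lattice & result\\
\hline
Wulff ellipse & any & $U^*=U^*_W$, eq.~(\ref{UW})\\
other ellipse & any & $U^*<U^*_W$, eq.~(\ref{main})\\
$x^2+y^2\le L^2$ & square, tri & $\Delta U^*>0.001$\\
$L\times rL$, $r\to0$ & square, tri & $\Delta U^*\approx0.0253\,r^{3/4}$\\
any $A_r$ & square, tri & $\Delta U^*=0$ for at most finitely many $r$\\
\hline
\end{tabular}
\end{table}

Combining the two prescriptions of \cite{Selke} gives a generic cumulant,
independent of the lattice, the anisotropy and the outer boundary. It is
given exactly by the series (\ref{UW}). The Wulff shape is the only ellipse
at which the cumulant attains this value, all others giving less. In
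principle, the Wulff shape can therefore be found by maximizing $U^*$ over
elliptic subblocks, without knowing the anisotropy beforehand. The heat
bath alone does not remove the dependence on the lattice.

Some questions remain open. Our argument does not locate the exceptional
aspect ratios, so it does not decide the particular case of $L\times L$
subblocks simulated in \cite{Selke}. The maximum principle is established
among ellipses only. It would also be interesting to prove it for free
boundary conditions, where we have no analogue of the positive expansion
(\ref{Dn}).

\end{document}
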